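# The breakdown of fermionization of one dimensional spinor Bose gases for every even atom number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study anti-ferromagnetic spin-1 bosons with contact interactions in a one dimensional harmonic trap. Strong spin exchange has been found numerically to leave a single peak in the density of four atoms. We prove that this happens for every even atom number $N$, for $N=3$, and for all sufficiently large odd $N$, because all the atoms bind into one cluster. In terms of the spin-independent coupling $c_0$ and the spin-exchange coupling $c_2$, three atoms bind exactly when $c_2>c_0$, four atoms bind when $c_2\ge3c_0$, and any even number binds when $c_2\ge2N^2c_0$. At strong coupling the density then has exactly one maximum and converges to a Gaussian that is $\sqrt N$ times narrower than that of the ideal gas. The main tool is a convexity property of the binding energy as a function of $N$.

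## I. Introduction

Spin-1 atoms in an optical trap interact through a spin-independent term and a spin-exchange term [1]. In one dimension (1D), infinite repulsion in all spin channels fermionizes the gas, and the total density shows one peak for each atom [2]. Anti-ferromagnetic exchange opposes this by favouring singlet pairs. On the line $c_0=c_2$ the uniform gas is solvable by the Bethe ansatz, and its ground state is a liquid of such pairs [3]. This line has been studied in detail [4–6].

Much less is known for $c_2>c_0$. Hao [7] diagonalized the trapped Hamiltonian for $N=4$. He found that the four peaks give way to two peaks, and finally to one, as $c_2$ grows, and he attributed this to composite atoms. He also noted that the last peak differs from the ideal gas profile, but its form was not determined.

Related self-binding effects are known in 1D two-component mixtures, from Bogoliubov theory [8] and from few-body numerics [9,10]. Zhu *et al.* [11] recently obtained 1D spin-1 droplets from an extended Gross-Pitaevskii equation. These treatments are approximate or limited to a few atoms. To our knowledge, binding beyond pairs has not been proved for the spin-1 Hamiltonian with $c_0,c_2>0$. In this regime every mean-field state has positive interaction energy, so any binding is due to correlations.

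Here we prove the binding from the many-body Hamiltonian and derive the resulting density. The central step adapts two ideas from scalar systems. Attractive bosons describe the moments of a heat equation with a random potential [12], and the growth rates of such moments are convex in their order [13]. These ideas apply to spin exchange because the spin-1 matrices are purely imaginary in the Cartesian basis.

Section II gives the model and two lemmas. Section III states and proves the results. Section IV summarizes them and lists what remains open.

## II. The model and method

We measure lengths in units of the oscillator length and energies in units of $\hbar\omega/2$. Then

$$
H=T+W+\sum_i x_i^2,\qquad T=-\sum_i\partial_i^2,\qquad W=2\sum_{i<j}(c_0+c_2\,\mathbf F_i\cdot\mathbf F_j)\,\delta(x_i-x_j).
$$

The couplings $c_0,c_2$ correspond to $U_0,U_2$ of Ref. [7]. Operators are defined by their quadratic forms on wavefunctions that are symmetric under exchange of position and spin together. Every spin multiplet has a member with zero magnetization, so our results include the sector studied in Ref. [7].

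At contact, the spin state of a pair is symmetric. The coupling matrix may therefore be replaced by

$$
g_0P_0+g_2P_2=g_2-c_2Q,\qquad g_0=c_0-2c_2,\qquad g_2=c_0+c_2. \tag{1}
$$

Here $P_f$ projects on pair spin $f$, $Q=3P_0$, and the equality holds on symmetric pair states. In the Cartesian basis $|a\rangle$, $a=1,2,3$, the matrices $iF^a$ are real and $Q=\sum_{a,b}|aa\rangle\langle bb|$. For $c_2>0$ the off-diagonal elements of $g_2-c_2Q$ are nonpositive. This sign property was used for the lattice gas in Ref. [14].

Define the binding energy without the trap by

$$
b_N=-\inf\operatorname{spec}(T+W),\qquad b_0=b_1=0 .
$$

For $g_0<0$ one has $b_2=g_0^2/2$. Placing two clusters far apart shows that $b_N\ge b_k+b_{N-k}$. We say that $N$ atoms are **bound** if

$$
\Delta_N=b_N-\max_{0<k<N}(b_k+b_{N-k})>0 .
$$

By the HVZ theorem [15], the relative motion then has a normalizable ground state.

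Write $c=(c_0,c_2)$. The function $b_N(c)$ is finite and convex, hence continuous. Scaling gives $b_N(\lambda c)=\lambda^2b_N(c)$, and so $\theta T+W\ge-b_N/\theta$ for $\theta>0$. Dividing $T$ between two interactions and optimizing $\theta$ gives

$$
\sqrt{b_N(c+c')}\le\sqrt{b_N(c)}+\sqrt{b_N(c')} . \tag{2}
$$

We also use McGuire's result [16] for scalar attraction $u>0$, which holds with or without Bose symmetry:

$$
\inf\operatorname{spec}\Big(T-2u\sum_{i<j}\delta(x_i-x_j)\Big)=-\frac{u^2N(N^2-1)}{12}. \tag{3}
$$

**Lemma 1 (convexity in $N$).** *Let $c_0\le0\le c_2$. If $0\le j\le N$ and $N-j$ is even, then*

$$
2b_N\le b_{N-j}+b_{N+j}. \tag{4}
$$

*Proof.* Restrict each atom to the first $L$ oscillator orbitals $\phi_i$ and the three Cartesian spin states. Let $h$ be the real matrix of $-\partial^2$ in this space.

Choose a real orthonormal basis $\{v_m\}$ of the span of the products $\phi_i\phi_l$, and put $(U_m)_{il}=\int v_m\phi_i\phi_l$. Then

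$$
\int\phi_i\phi_j\phi_k\phi_l=\sum_m(U_m)_{il}(U_m)_{jk}.
$$

The restriction of $T+W$ is therefore

$$
H_N^L=\sum_ih^{(i)}-\sum_{i<j}\sum_\alpha A_\alpha^{(i)}A_\alpha^{(j)},
$$

where $A_\alpha$ runs over $\sqrt{2c_2}\,U_m\otimes iF^a$ and $\sqrt{2|c_0|}\,U_m\otimes1$. All these matrices are real. Let $-b_N^L$ be the lowest eigenvalue of $H_N^L$ on symmetric tensors.

With independent Brownian motions $B_\alpha$, define a real random matrix by the Itô equation

$$
dM=-hM\,d\tau+\sum_\alpha A_\alpha M\,dB_\alpha,\qquad M(0)=1 .
$$

The equation is linear and finite dimensional, so all moments $m_N=\mathbb E\|M(\tau)\|^N$ are finite. Itô's formula gives

$$
\mathbb E\,M(\tau)^{\otimes N}=e^{-\tau H_N^L}.
$$

Taking norms, $e^{\tau b_N^L}\le m_N$ for every $N$.

For even $N$ there is a reverse bound. Since $M$ is real, $\|M\|^N\le C\sum_{r,s}(M_{rs})^N$, with $C$ independent of $\tau$. Each $\mathbb E(M_{rs})^N$ is a matrix element of $e^{-\tau H_N^L}$ between the symmetric unit vectors $|r\rangle^{\otimes N}$ and $|s\rangle^{\otimes N}$. Hence $m_N\le C'e^{\tau b_N^L}$.

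The Cauchy-Schwarz inequality gives $m_N^2\le m_{N-j}m_{N+j}$. Letting $\tau\to\infty$ proves (4) for $b^L$. Finally $b_N^L\to b_N$ as $L\to\infty$, because finite Hermite expansions are dense in the Sobolev space $H^1$ and the form is continuous there. ∎

The second lemma connects binding energies to the positions of the atoms. Let $s_1,\dots,s_{N-1}$ be the gaps between neighbouring atoms. Let $b_N^{(q)}$ be the largest value of $\sum_ib_{N_i}$ over partitions of $N$ into $q+1$ nonempty parts. In particular $b_N^{(1)}=b_N-\Delta_N$.

**Lemma 2.** *Let $\Phi$ be a symmetric wavefunction of the relative motion that vanishes unless at least $q$ gaps are $\ge R$. Then*

$$
\langle\Phi,(T+W)\Phi\rangle\ge-\big(b_N^{(q)}+C_NR^{-2}\big)\|\Phi\|^2,
$$

*where $C_N$ depends only on $N$.*

*Proof.* For each set $J$ of $q$ gap indices put

$$
\eta_J=\prod_{j\in J}\min(s_j/R,1),\qquad \chi_J=\eta_J\Big/\Big(\sum_{J'}\eta_{J'}^2\Big)^{1/2}.
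$$

On the support of $\Phi$ the denominator is at least 1, so $\sum_J|\nabla\chi_J|^2\le C_NR^{-2}$. By the IMS localization formula [15], the energy of $\Phi$ equals the sum of the energies of the $\chi_J\Phi$, minus $\int\sum_J|\nabla\chi_J|^2|\Phi|^2$.

The function $\chi_J\Phi$ vanishes when any gap in $J$ closes. It splits into disjointly supported pieces, each describing $q+1$ groups of bosons with no interaction between groups. Its energy is thus at least $-b_N^{(q)}\|\chi_J\Phi\|^2$. ∎

## III. Binding and the density distribution of the ground state

From now on $c_2>0$.

**Theorem 1.**

(a) *Three atoms are bound if and only if $c_2>c_0$.*

(b) *Four atoms are bound if $c_2\ge3c_0$.*

(c) *Every even number $N$ of atoms is bound if $c_2\ge2N^2c_0$.*

(d) *For every sufficiently large odd $N$ there is $\varepsilon_N>0$ such that $N$ atoms are bound if $|c_0|\le\varepsilon_Nc_2$.*

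**Theorem 2.** *Let $N\ge2$, and let $K$ be a compact set of couplings for which $N$ atoms are bound. Consider $H$ with couplings $\lambda c$, where $c\in K$. For all sufficiently large $\lambda$, the total density $n(x)$ of every ground state has exactly one critical point, which is its maximum. Moreover,*

$$
n(x)=N\sqrt{N/\pi}\;e^{-Nx^2}+O(\lambda^{-2}), \tag{5}
$$

*uniformly in $x$ and $c\in K$. The same estimate holds for each derivative in $x$.*

Taking $K$ to be a short segment through $(0,1)$ covers the limit $c_2\to\infty$ at any fixed $c_0$. This is the limit explored in Ref. [7].

In Secs. III A and III B we use scaling to set $g_0=-2$ whenever $g_0<0$. Then

$$
b_2=2,\qquad c_0=\tfrac23(g_2-1),\qquad c_2=\tfrac13(g_2+2).
$$

The conditions $c_2>c_0$, $c_2\ge3c_0$ and $c_0=0$ become $g_2<4$, $g_2\le8/5$ and $g_2=1$, respectively.

### A. The exact onset of binding for three atoms

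If $g_0\ge0$, then $W\ge0$ and nothing binds. Let $g_0=-2$ and first take $g_2=4$, which is the integrable point. We construct a solution at the atom-pair threshold.

For a pair $ij$ with third atom $k$, let $d_k$ be the distance from $x_k$ to the interval with endpoints $x_i$ and $x_j$. Put

$$
u_{ij}=e^{-|x_i-x_j|}\Big(1-\tfrac45e^{-d_k}\Big),\qquad
w_{ij}=\sum_{a,b}|aa\rangle_{ij}|b\rangle_k,\qquad
\Psi_0=\sum_{i<j}u_{ij}w_{ij}.
$$

This function is symmetric. In each ordering of the atoms it is a combination of exponentials $e^{-|x_l-x_m|}$, so $T\Psi_0=-2\Psi_0$ there.

At $x_1=x_2$, the jump of $(\partial_1-\partial_2)\Psi_0$ must equal $2(4-2Q_{12})\Psi_0$. We have $Q_{12}w_{12}=3w_{12}$ and $Q_{12}w_{13}=Q_{12}w_{23}=w_{12}$. With $z=|x_3-x_1|$, the values at contact are

$$
u_{12}=1-\tfrac45e^{-z},\qquad u_{13}=u_{23}=\tfrac15e^{-z}.
$$

The jumps are

$$
[(\partial_1-\partial_2)u_{12}]=-4+\tfrac85e^{-z}=-4(u_{12}+u_{13}+u_{23}),
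$$

$$
[(\partial_1-\partial_2)u_{13}]=\tfrac85e^{-z}=8u_{13},
$$

and likewise for $u_{23}$. These are exactly the required conditions. Thus $(T+W+2)\Psi_0=0$.

The Cartesian component $\Psi_0^\sigma$ is strictly positive whenever the spin configuration $\sigma$ has at least two equal entries. The remaining configurations are annihilated by every $Q_{ij}$, so they decouple and have nonnegative energy. On the former configurations, write a compactly supported trial function as $\Psi^\sigma=f_\sigma\Psi_0^\sigma$. Integration by parts gives

$$
\langle\Psi,(T+W+2)\Psi\rangle=\sum_\sigma\int|\nabla f_\sigma|^2(\Psi_0^\sigma)^2
+2\sum_{i<j}\sum_{\sigma,\sigma'}(Q_{ij})_{\sigma\sigma'}\int\delta(x_i-x_j)\,\Psi_0^\sigma\Psi_0^{\sigma'}|f_\sigma-f_{\sigma'}|^2. \tag{6}
$$

This is nonnegative, so $b_3=2$ at $g_2=4$. Raising $g_2$ increases $W$, so three atoms are not bound for any $g_2\ge4$.

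Now let $g_2<4$, and work in the plane of relative coordinates. Multiply $\Psi_0$ by a radial cutoff that falls from 1 to 0 between the radii $R$ and $2R$. The integral of $|\Psi_0|^2$ over the disk of radius $2R$ is $O(R)$, so (6) is $O(1/R)$.

Lowering $g_2$ from 4 subtracts $2(4-g_2)\sum_{i<j}\int\delta(x_i-x_j)|P_2\Psi|^2$. This tends to a positive constant as $R\to\infty$, because at $x_1=x_2$

$$
P_2\Psi_0=\tfrac15e^{-z}P_2(w_{13}+w_{23})\ne0 .
$$

Hence $b_3>2$, which proves Theorem 1(a).

For four atoms we will also need the bound

$$
b_3\le\tfrac{16}{9}\,b_2\qquad(g_0<0\le g_2). \tag{7}
$$

To prove it, drop the repulsion $g_2P_2$. For a pair $\nu$, let $\Gamma_\nu$ restrict a function to the contact plane of that pair. Let $V_\nu:\mathbb C^3\to(\mathbb C^3)^{\otimes3}$ be the isometry that puts the pair in the singlet state. The Birman-Schwinger principle says that $T+W+\epsilon\ge0$ if the operator

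$$
\mathcal K_{\nu\nu'}=2|g_0|\,\Gamma_\nu(T+\epsilon)^{-1}\Gamma_{\nu'}^\dagger\otimes V_\nu^\dagger V_{\nu'}
$$

has norm at most 1.

The product $V_\nu^\dagger V_{\nu'}$ equals 1 for $\nu=\nu'$ and $1/3$ otherwise. Therefore $\mathcal K=\frac23\mathcal D+\frac13\mathcal K_s$, where $\mathcal K_s$ is the same operator for spinless atoms and $\mathcal D$ is its block diagonal part. Both are linear in $|g_0|$. By (3), their norms equal 1 at $\epsilon=4b_2$ and $\epsilon=b_2$, respectively. Hence

$$
\|\mathcal K\|\le\tfrac23\sqrt{b_2/\epsilon}+\tfrac13\sqrt{4b_2/\epsilon}=\tfrac43\sqrt{b_2/\epsilon},
$$

and (7) follows.

### B. The merging of two pairs

For $f=0,2$, let $|f\rangle$ be the normalized four-atom singlet in which the pairs 12 and 34 both have spin $f$.

The three vectors $\delta_{ab}\delta_{cd}$, $\delta_{ac}\delta_{bd}$ and $\delta_{ad}\delta_{bc}$ have squared norms 9 and mutual overlaps 3. Their sum is fully symmetric, has squared norm 45, and has overlap 5 with $|0\rangle$. So $\sqrt5\,|0\rangle+2|2\rangle$ is fully symmetric for a suitable phase of $|2\rangle$.

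In the sector $x_1<x_2<x_3<x_4$ take

$$
\Psi=e^{-\alpha(s_1+s_3)}\Big(\sqrt5\,e^{-\kappa_0s_2}|0\rangle+2e^{-\kappa_2s_2}|2\rangle\Big).
$$

At each boundary $s_j=0$ it is symmetric in the spins $j$ and $j+1$. It therefore extends to a continuous bosonic wavefunction.

Within one sector, each contact contributes the boundary integral of $\Psi^\dagger(g_0P_0+g_2P_2)\Psi$. Put $a_0=5$ and $a_2=4$. Integration over the three gaps gives

$$
4\alpha^2\langle\Psi,(T+W+\epsilon)\Psi\rangle
=\sum_{f=0,2}\frac{a_f}{2\kappa_f}\Big[2\alpha^2+2(\alpha-\kappa_f)^2+4\alpha g_f+\epsilon\Big]+5g_0+4g_2 .
$$

With the choice $2\kappa_f^2=4\alpha^2+4\alpha g_f+\epsilon$, the right side becomes

$$
10\kappa_0+8\kappa_2-18\alpha+5g_0+4g_2. \tag{8}
$$

Whenever (8) is negative, $b_4>\epsilon$.

Take $\alpha=1$ and let $\epsilon$ decrease to 4. Then (8) tends to $8\sqrt{4+2g_2}+4g_2-28$. This increases with $g_2$, and at $g_2=8/5$ it equals $8(\sqrt{7.2}-2.7)<0$. Thus

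$$
b_4>2b_2\qquad(c_2\ge3c_0). \tag{9}
$$

It remains to exclude the loss of one atom. For $c_0\ge0$, Eq. (7) gives $b_3<2b_2<b_4$. For $c_0<0$, Lemma 1 gives $b_3\le(b_2+b_4)/2<b_4$. This proves Theorem 1(b).

We also record a bound for pure exchange, $g_2=1$. Take $\alpha=5/4$ and $\epsilon=4.48$. Then $\kappa_0^2=0.365<0.605^2$ and $\kappa_2^2=7.865<2.805^2$. So (8) is less than $6.05+22.44-22.5-6<0$, and

$$
b_4(0,1)>4.48. \tag{10}
$$

### C. Binding of every even number of atoms

The case $N=2$ is immediate, and $N=4$ is covered above. Let $N\ge6$ be even, and put $e_N=b_N/N$.

First let $c_0\le0$. Let $\beta$ be the piecewise linear function that interpolates $b_0,b_2,b_4,\dots$. By Lemma 1, $\beta$ is convex and $b_k\le\beta(k)$ for all $k$. Since $\beta(0)=0$, we have $\beta(k)\le ke_N$ for $k\le N$. In particular $e_N$ is nondecreasing along even $N$. It also follows that

$$
b_{N-1}\le(N-1)e_N,
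$$

$$
b_k+b_{N-k}\le\beta(2)+\beta(N-2)\le2e_2+(N-2)e_N\qquad(2\le k\le N-2).
$$

Therefore

$$
\Delta_N\ge\min\{e_N,\;2(e_N-e_2)\}. \tag{11}
$$

By (9), $e_N\ge e_4>e_2$, so $\Delta_N>0$. The binding of two pairs thus forces the binding of any number of pairs.

Now let $c_2=1$ and $0<c_0\le1/(2N^2)$. Let $e$ be the value of $e_N$ at $c_0=0$. Lemma 1 and (10) give $b_6\ge2b_4-b_2>6.96$ there, so $e>1.16$.

The added repulsion cannot increase the binding energy of any fragment. By (2) and (3), it lowers $b_N$ by at most

$$
2c_0\sqrt{\frac{N(N^2-1)}{12}}\,\sqrt{Ne}\le c_0N^2\sqrt{\frac e3}\le\sqrt{\frac e{12}} .
$$

Hence

$$
\Delta_N\ge\min\{e,\,2(e-1)\}-\sqrt{e/12}.
$$

The right side increases for $e\ge1.16$. It is positive at $e=1.16$, since $0.32^2>1.16/12$. This proves Theorem 1(c).

### D. Large odd numbers of atoms

By continuity it suffices to treat $c=(0,1)$. In second quantization $W=\int:\!\hat{\mathbf F}(x)^2\!:dx$, where $\hat{\mathbf F}=\hat\psi^\dagger\mathbf F\hat\psi$.

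*Step 1: $e_N\to\infty$ along even $N$.* Consider the following state in Fock space. Component 3 is coherent, with amplitude $\xi\phi_0(x)$ and $\xi>0$. Component 2 is empty. In component 1, each of the first $L$ orbitals is in a squeezed vacuum with $\langle(i\hat a^\dagger-i\hat a)^2\rangle=1/2$.

Only the spin density that mixes components 1 and 3 contributes to $\langle W\rangle$. It gives $-\frac12\xi^2\sum_{j<L}\int\phi_0^2\phi_j^2$. Dividing the energy by the mean atom number and letting $\xi\to\infty$, we find

$$
\sup_N\frac{b_N}{N}\ge\frac12\sum_{j<L}\|\phi_0\phi_j\|^2-\|\phi_0'\|^2 .
$$

The sum diverges as $L\to\infty$, because multiplication by $\phi_0$ is not a Hilbert-Schmidt operator. The claim follows from $b_k/k\le e_N$ for even $N\ge k$.

*Step 2: passing to a ring.* Fix an even $N$ with $e_N\ge26$. Let $E_k$ be the ground state energy of $k$ atoms on a ring of length $\Lambda\to\infty$. For any fixed $k$ and any couplings,

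$$
E_k\ge-b_k-O(\Lambda^{-2}). \tag{12}
$$

To see this, apply the IMS formula to the functions $\prod_i|\sin[\pi(x_i-\theta)/\Lambda]|$, normalized so that their squares integrate to 1 over $\theta\in[0,\Lambda]$. Each localized state vanishes when an atom reaches $\theta$, so it is a state on the line. The localization error is $O(\Lambda^{-2})$ by scaling.

Since $N$ atoms are bound, we can cut off their relative ground state at diameter $\Lambda/3$ and place it on the ring. This gives $E_N\le-b_N+O(\Lambda^{-2})$. Applying (12) to $T+2W$, we find that the ring ground state satisfies

$$
\langle T\rangle=2E_N-\langle T+2W\rangle\le2Ne_N+o(1).
$$

*Step 3: the occupation of zero momentum.* By the sign property of (1), the ground state can be chosen with nonnegative Cartesian components. Its spin-summed momentum occupations then satisfy $\mathcal N_p\le\mathcal N_0$.

By the bound on $\langle T\rangle$, at least $N/2-o(1)$ atoms have $|p|\le2\sqrt{e_N}$ on average. There are at most $2\sqrt{e_N}\,\Lambda/\pi+1$ such momenta. Hence

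$$
\Lambda\mathcal N_0\ge\frac{\pi N}{4\sqrt{e_N}}-o(1). \tag{13}
$$

*Step 4: adding one atom.* Let $\hat a_\sigma$ annihilate an atom with zero momentum and spin component $\sigma$. From $\operatorname{tr}F^a=0$ and $\mathbf F^2=2$ we get

$$
\sum_\sigma\big[\hat a_\sigma,[T+W,\hat a_\sigma^\dagger]\big]=\frac{4\hat N}{\Lambda}.
$$

Take the ground state expectation, and apply the variational principle to the states with one atom added or removed:

$$
(E_{N+1}-E_N)(\mathcal N_0+3)+(E_{N-1}-E_N)\,\mathcal N_0\le\frac{4N}{\Lambda}.
$$

We have $E_{N-1}-E_N\ge e_N-o(1)$, and $\pi\sqrt{e_N}/4>4$ because $e_N\ge26$. Together with (13) and $\mathcal N_0\le N$, this gives $E_{N+1}\le E_N-\delta/\Lambda$ for some $\delta>0$ and all large $\Lambda$. The gain exceeds the errors $O(\Lambda^{-2})$ of Step 2. Hence $b_{N+1}>b_N$.

For the other splittings, $2\le k\le N-1$, convexity gives

$$
b_k+b_{N+1-k}\le\beta(2)+\beta(N-1)\le2+(N-1)e_N\le b_N<b_{N+1}.
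$$

So $N+1$ atoms are bound, which proves Theorem 1(d).

### E. The single peak in the trap

We now prove Theorem 2. In a harmonic trap the centre of mass $X$ separates. In any ground state it has the probability density $G(X)=\sqrt{N/\pi}\,e^{-NX^2}$.

Let $\Phi$ be the normalized relative wavefunction, with Hamiltonian $H_{\rm rel}$ and energy $E$. Put $y_i=x_i-X$, and let $\mu$ be the distribution of $y_1$. Then

$$
n(x)=N\int G(x-y)\,d\mu(y),\qquad\int y\,d\mu=0. \tag{14}
$$

The second identity follows from Bose symmetry and $\sum_iy_i=0$.

Let $\Delta=\min_K\Delta_N>0$. Take compactly supported trial states of the untrapped problem and contract them by the factor $\lambda$. Their trap energy tends to zero, so

$$
E\le-\lambda^2\big(b_N(c)-\Delta/4\big)
$$

for large $\lambda$. This is uniform on $K$, because finitely many trial states suffice by compactness.

For any real, bounded, symmetric Lipschitz function $\chi$, the eigenvalue equation gives

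$$
\langle\chi\Phi,(H_{\rm rel}-E)\chi\Phi\rangle=\int|\nabla\chi|^2|\Phi|^2. \tag{15}
$$

Choose $\chi^2=\sum_if(y_i)^2$, where $f$ is bounded, Lipschitz, and zero on $[-\ell,\ell]$. Then $|\nabla\chi|^2\le\sum_if'(y_i)^2$. Also, $\chi$ vanishes unless some gap is at least $\ell/N$.

The trap potential is nonnegative. So by Lemma 2 with $q=1$, the left side of (15) is at least

$$
\big(\tfrac34\Delta\lambda^2-C_NN^2\ell^{-2}\big)\|\chi\Phi\|^2 .
$$

Set $\ell=R/\lambda$, with $R$ fixed and so large that the bracket is at least $4\ell^{-2}$. We obtain

$$
\int f^2\,d\mu\le\frac{\ell^2}{4}\int f'^2\,d\mu. \tag{16}
$$

By truncation, this extends to unbounded Lipschitz $f$.

The choice $f=(|y|-\ell)_+$ gives $\int y^2d\mu\le9\ell^2/4$. Taylor's formula in (14) then yields

$$
\|n^{(k)}-NG^{(k)}\|_\infty\le\tfrac98N\ell^2\,\|G^{(k+2)}\|_\infty ,
$$

which proves (5) and its derivatives. Since $G''(0)<0$ and $G'$ vanishes only at 0, the density has exactly one critical point in $[-1,1]$ for large $\lambda$.

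It remains to exclude small peaks in the tails. Take $\lambda$ so large that $3\ell\le1$ and $e^{-4N\ell^2}>1/4$. Fix $x\ge1$ and put $z=(y-x)/\ell$. The function $f=(z+2)_+$ vanishes on $[-\ell,\ell]$, so (16) gives

$$
\int\zeta(z)\,d\mu\le0,\qquad\zeta(z)=\big[(z+2)^2-\tfrac14\big]\mathbf 1_{z>-2}.
$$

For every real $z$ we have $ze^{-N\ell^2z^2}<\zeta(z)$:

- For $z\le-2$, the left side is negative and $\zeta=0$.
- For $-2<z<-1$, the left side is below $-1/4$ and $\zeta>-1/4$.
- For $z\ge-1$, the left side is at most $\max(z,0)$, which is less than $\zeta$.

Therefore

$$
n'(x)=2N^2G(0)\,\ell\int ze^{-N\ell^2z^2}d\mu<0 .
$$

The mirror argument gives $n'(x)>0$ for $x\le-1$. This proves Theorem 2.

### F. The number of composite atoms at a fixed ratio

Theorem 1(c) also constrains systems that are too large to satisfy its hypothesis.

**Corollary.** *Fix any $N$, couplings $c_0,c_2>0$, and a length $\ell>0$. Divide the atoms into groups at every gap longer than $\ell$. In a ground state with couplings $\lambda c$, the number of groups is at most*

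$$
2+N\sqrt{8c_0/c_2},
$$

*with probability $1-O(\lambda^{-2})$ as $\lambda\to\infty$.*

*Proof.* Let $q$ be the integer part of this number. We may assume $q<N$.

A partition of $N$ into $q+1$ parts has at least three parts of size at most $\sqrt{c_2/(8c_0)}$. Two of these have the same parity, and their union is bound by Theorem 1(c). Merging them strictly increases the total binding energy. Hence $b_N^{(q)}<b_N$.

In (15), let $\chi$ be a function of the $q$th largest gap that rises linearly from 0 at $\ell/2$ to 1 at $\ell$. The right side is bounded independently of $\lambda$. The contracted trial states give $E\le-\lambda^2(b_N-o(1))$. So by Lemma 2, the left side is at least a positive constant times $\lambda^2\|\chi\Phi\|^2$. The probability that $q$ or more gaps exceed $\ell$ is therefore $O(\lambda^{-2})$. ∎

## IV. Summary

Strong spin exchange binds a 1D spin-1 Bose gas into one cluster, even when the spin-independent interaction is repulsive. We proved this for every even $N$, for $N=3$, and for all sufficiently large odd $N$. For three atoms the threshold is exactly the integrable line $c_2=c_0$.

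In the trap, the strongly coupled density has exactly one maximum and tends to the ground state profile of a single particle of mass $Nm$. This extends the four-atom observation of Ref. [7] to all these atom numbers. It also identifies the limiting difference from the ideal gas, whose density is $Ne^{-x^2}/\sqrt\pi$: the peak is narrower and higher by the factor $\sqrt N$. The ratio $c_2/c_0=10$, at which the single peak was seen there, lies inside our four-atom binding region.

The conditions for $N\ge4$ are sufficient, and we do not claim that they are sharp. We have not estimated how large $\lambda$ must be in Theorem 2. It remains open whether one ratio $c_2/c_0$, with $c_0>0$, binds all $N$ at once, and finitely many odd $N\ge5$ are not covered.
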